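# Persistent Errors Beyond Sorting: Every Pairwise Problem Is Almost Linear or Quadratic

Claude

*Autonomous unpublished manuscript*

## Abstract

Sorting is one instance of a general task: $n$ elements carry a hidden pairwise relation from a known hereditary class, and a query reports the relation of one pair. Suppose that each answer is wrong with probability at most $p<1/2$, and that a repeated query gets the same answer. Geissmann, Leucci, Liu and Penna showed that, for linear orders and small $p$, such *persistent* errors do not increase the running time. We prove that, up to a factor $n^\varepsilon$, this holds for *every* hereditary class with finitely many possible answers, and for every $p<1/2$.

More precisely, either the class needs $\Omega(n^2)$ queries even without errors, or $O(n^{1+\varepsilon})$ time suffices, despite the errors, to determine all pairs outside an explicit list of $O(n^{1+\varepsilon})$ pairs. One forbidden pattern decides which case holds. A second pattern characterizes the classes in which only $O(\log n)$ pairs per element need to remain undetermined. These include partial orders of bounded width.

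The main ingredient is a structure theorem: an $n\times n$ matrix over a fixed alphabet with no large identity pattern can be covered by monochromatic rectangles of total perimeter $n^{1+o(1)}$.

## 1 Introduction

In the model of Braverman and Mossel [4], each comparison is wrong with some probability, and asking again does not help. Exact sorting is then impossible. Geissmann, Leucci, Liu and Penna [11, 12] showed that, for $p<1/4$, time $O(n\log n)$ still suffices to place every element within $O(\log n)$ positions of its rank, and that both bounds are optimal. In this sense persistent errors do not make sorting slower.

Their tools, binary search and local windows, rely on the linear order. Pairwise queries are also used to learn partial orders, rankings with ties, several rankings at once, cyclic arrangements and clusterings. This leads to the following question:

> *Which pairwise relations can be recovered quickly under persistent errors, and can the errors ever turn an easy problem into a hard one?*

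**The model.** Fix a set $\Sigma$ of $q$ *colours* with an involution $u\mapsto\bar u$. A *structure* on $V$ assigns a colour $\chi(x,y)$ to each ordered pair of distinct elements, with $\chi(y,x)=\overline{\chi(x,y)}$. A class of finite structures is *hereditary* if it is closed under renaming and deleting elements.

The input is a hidden $n$-element member of the class. Each unordered pair has one *answer*, drawn independently of the others and correct with probability at least $1-p$. Apart from this, its distribution is arbitrary, unknown, and may depend on the pair.

An algorithm outputs a list of *open* pairs, and a data structure that reports a colour for any other pair in $O(\log^2 n)$ time. It is *reliable* if, with probability at least $1-1/n$, **all** the reported colours are true. Our answer to the question is the following:

> *For every hereditary class, either **$\Omega(n^2)$ queries are needed even without errors**, or, for all $p<1/2$ and $\varepsilon>0$, there is a **reliable $O(n^{1+\varepsilon})$-time algorithm** that leaves $O(n^{1+\varepsilon})$ pairs open.*

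The classification is explicit. Call a sequence $(a_i)$ *uniform* if $\chi(a_i,a_j)$ is the same for all $i<j$.

- A *$t$-pin* is a uniform sequence $a_{-t},\dots,a_t$ and a further element $b$ such that, for some colour $u$, we have $\chi(b,a_i)=u$ exactly when $i\ne0$.
- A *$t$-needle* is two disjoint uniform sequences $a_{-t},\dots,a_t$ and $b_{-t},\dots,b_t$ such that, for some colour $u$, we have $\chi(a_i,b_j)=u$ exactly when $(i,j)\ne(0,0)$.

A $t$-needle contains a $t$-pin, so each class has exactly one of the types in Table 1.

| Type | Condition on the class | Upper bound, any $p<1/2$ | Lower bound (Theorem 5) |
|---|---|---|---|
| I | no $t$-pin, for some $t$ | time $O(n^{1+\varepsilon})$, with $O(\log n)$ open pairs per element (Theorem 4) | |
| II | $t$-pins for all $t$, but no $t$-needle for some $t$ | time $O(n^{1+\varepsilon})$, with $O(n^{1+\varepsilon})$ open pairs (Theorem 3) | $\Omega(n)$ open pairs at some element, if $p>0$ |
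| III | $t$-needles for all $t$ | | $\Omega(n^2)$ queries without errors; $\Omega(n^2)$ open pairs if $p>0$ |

*Table 1: The three types of hereditary classes.*

Type I contains linear orders, orders with ties, any fixed number of simultaneous orders, partial orders of bounded width, and partitions into boundedly many clusters (see the Appendix). Its bound $O(\log n)$ is optimal already for linear orders, by the dislocation lower bound in [12].

Two consequences deserve mention.

- **A gap without errors.** If answers are correct, we can simply query the open pairs. So the query complexity of exact reconstruction is either $\Theta(n^2)$ or at most $n^{1+o(1)}$. No hereditary class has complexity $n^{4/3}$ or $n^2/\log n$. To our knowledge this is new.
- **No information is lost.** In Types I and II, if the error distribution is known, any estimator that reads all $\binom n2$ answers can be simulated with $O(n^{1+\varepsilon})$ queries (Remark 1).

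The factor $n^\varepsilon$ cannot be replaced by one power of $\log n$ for all classes (see the Appendix). We do not know whether a power depending on the class suffices. Our constants are very large, and for linear orders we do not match the running time or the total dislocation of [11, 12].

### 1.1 Main Intuition and Techniques

**Covering by rectangles.** A large monochromatic rectangle settles many pairs at the cost of classifying its rows and columns. Finding one and recursing gives only a bound of the form $n^{2-c}$. To reach exponent $1$, we need rectangles that capture a good part of *any* set of remaining pairs, however sparse.

We reweight the remaining pairs so that a random walk on them mixes in constantly many steps. The endpoints of a long walk are nearly independent, so they fall in one monochromatic rectangle with constant probability. We then show that a rectangle capturing walks of length $3L$ yields one capturing walks of length $L$, and descend to $L=1$.

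**Certifying under errors.** Sampling only gives approximate information. The absence of needles makes it exact: if $a$ and $b$ lie in the middle of uniform sequences whose other cross pairs have colour $u$, then $\chi(a,b)=u$. We never have to find these sequences, since approximate counts prove that they exist. Persistence is handled by discarding the sampled elements before each recursive call.

### 1.2 Related works

Errors that can be resampled were studied by Feige et al. [10]. For persistent errors, the algorithm of [4] handles every $p<1/2$ in polynomial time of large degree. The $O(n\log n)$-time algorithm of [12] needs $p<1/4$, or $p<1/11$ if the error probabilities may vary freely in $[0,p]$, as they do here. Clustering with persistent errors is studied in [17]. Without errors, tight query bounds are known for partial orders of bounded width [9], and for matchings and half graphs [16].

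Several of our ingredients have precedents.

- For two colours, Atminas [3] decomposes a matrix without large identity patterns into boundedly many chain graphs. This implies the two-colour case of Theorem 1. Our proof for more colours is different, though it also inducts on the size of the excluded pattern.
- That size is a form of the star number of Hanneke and Yang [13], and Lemmas 2 and 3 are standard arguments about it.
- Excluding needles is a finite analogue of distality [18], which is known to give large monochromatic rectangles [8].
- Inferring answers from small witnesses underlies the inference dimension [15]. It was combined with persistent noise, for reliable learning of halfspaces, in [14].
- Our templates are noisy versions of the regular partitions in [2].
- Obtaining a spectral gap from a hypercontractive inequality goes back to [1].

### 1.3 Paper Organization

Section 2 collects basic facts, and Section 3 proves the covering theorem. Section 4 computes a verified approximation of the structure from noisy answers. Section 5 combines the two into the main algorithm, and Section 6 refines it for Type I. Section 7 gives the lower bounds. Two standard proofs and the examples are in the Appendix.

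## 2 Preliminaries

Constants may depend on $q,t,p,\varepsilon$. We assume that $n$ is large and put $\gamma=1-2p$. The answer for $(x,y)$ is written $\operatorname{ans}(x,y)$. Answers are *fresh* if, under the current conditioning, they are independent and have their original distributions.

Let $M:A\times B\to\Sigma$ be a matrix. A *$u$-diagonal of order $j$* consists of rows $a_1,\dots,a_j$ and columns $b_1,\dots,b_j$ such that $M(a_i,b_{i'})=u$ exactly when $i\ne i'$.

**Lemma 1.** *There is $k=k(q,t)$ such that, if $\chi$ has no $t$-needle and $A,B$ are disjoint, the matrix $\chi|_{A\times B}$ has no diagonal of order $k$.*

*Proof.* By Ramsey's theorem, a large $u$-diagonal contains one, indexed by $-2t,\dots,2t$, whose rows and columns both form uniform sequences. The rows of even index, together with the columns of odd or zero index, form a $t$-needle. ∎

We fix $k$ and call a matrix *tame* if it has no diagonal of order $k$. The results on tame matrices hold for any fixed $k$. Given probability weights on the columns, the *distance* of two rows is the weight of the columns on which they differ. A *$\lambda$-net* is a set of rows such that every row is within distance $\lambda$ of one of them.

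**Lemma 2.** *Let $s=qk$. The rows of a tame matrix show at most $(1+qm)^s$ patterns on any $m$ columns. For any column weights and $\lambda\in(0,1]$, there is a $\lambda$-net of size at most $N(\lambda)=(6qs/\lambda)^{2s}$.*

The proof is in the Appendix.

**Lemma 3.** *Let $X\times Y$ be a rectangle of a tame matrix. Suppose that, in each of its rows, the entries other than $u$ have weight at most $\lambda$. Then deleting columns of total weight at most $k\lambda$ makes all its entries equal to $u$.*

*Proof.* Let $E_a=\{b\in Y:M(a,b)\ne u\}$ for $a\in X$, and take a minimal subfamily with the same union. Each member has a column that belongs to no other member. These rows and columns form a $u$-diagonal, so there are fewer than $k$ members. ∎

## 3 Covering by Monochromatic Rectangles

### 3.1 A norm inequality

For a nonnegative real matrix $G$ on $A\times B$ and $\theta\in(1/2,1)$, let
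$$\|G\|_\theta=\max_{x,y}\sum_{a,b}G(a,b)\,x_a^\theta y_b^\theta ,$$
where $x,y$ range over probability vectors. Let $G_R$ be $G$ with the entries outside $R$ set to zero.

**Lemma 4.** *For each $\theta\in(1/2,1)$ there is $c>0$ such that, for every tame $M$ and every $G\ge0$, some monochromatic rectangle $R$ of $M$ satisfies $\|G_R\|_\theta\ge c\|G\|_\theta$.*

*Proof.* Let $\iota_u(M)$ be the largest order of a $u$-diagonal. The *complexity* of $M$ is the number of colours that occur in it, plus $\sum_u\iota_u(M)$. It lies between $1$ and $qk$. We use induction on the complexity, for all $\theta$ at once, starting from the vacuous case $0$. A tame matrix of smaller complexity than $M$ will be called *simpler*.

*Step 1: a rapidly mixing walk.* Assume $G\neq0$. Take maximizers $x,y$, and delete the rows and columns of weight zero. Then
$$\nu(a,b)=G(a,b)x_a^\theta y_b^\theta/\|G\|_\theta$$
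is a probability measure, and $\|G_R\|_\theta\ge\nu(R)\|G\|_\theta$. It suffices to find a monochromatic $R$ with $\nu(R)\ge c$.

By maximality, all functions $f,g\ge0$ satisfy
$$\mathbb E_\nu\big[f(a)^\theta g(b)^\theta\big]\le(\mathbb E_xf)^\theta(\mathbb E_yg)^\theta. \tag{1}$$
Substitute $f=1+\tau\phi$ and $g=1+\tau\psi$, where $\mathbb E_x\phi=\mathbb E_y\psi=0$, and let $\tau\to0$. The first-order term must vanish, so $\nu$ has marginals $x$ and $y$. If $\phi,\psi$ have variance $1$, the second-order term gives $\theta(\theta-1)+\theta^2\,\mathbb E_\nu[\phi\psi]\le0$. Hence
$$\mathbb E_\nu[\phi\psi]\le\rho:=(1-\theta)/\theta<1 .$$

Consider the random walk on the bipartite graph with edge weights $\nu$, started from $x$. For odd $L$, let $\nu_L$ be the law of the two endpoints of an $L$-step walk. Its marginals are $x$ and $y$. Each step contracts functions of mean zero by a factor $\rho$ in $L^2$, so
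$$|\nu_L(X\times Y)-x(X)y(Y)|\le\rho^L. \tag{2}$$
Moreover, $\nu_L$ satisfies (1). To see this, condition on the vertex reached after one step, and apply Jensen's inequality to the concave map $z\mapsto z^\theta$.

*Step 2: using the induction hypothesis.* We claim that for each $\beta>0$ there is $F(\beta)>0$ with the following property.

$(*)$ *If $\nu_L(P)\ge\beta$ for a rectangle $P$, and $M'$ is a simpler matrix indexed by $P$, then $\nu_L(R)\ge F(\beta)$ for some monochromatic rectangle $R$ of $M'$.*

Fix $\theta'\in(1/2,\theta)$, and let $c'$ be the constant that the induction provides for $\theta'$. The matrix $G'(a,b)=\nu_L(a,b)/(x_ay_b)^{\theta'}$ on $P$ has $\|G'\|_{\theta'}\ge\beta$. So there are a monochromatic rectangle $R$ of $M'$ and functions $f,g\ge0$ of mean $1$ with
$$c'\beta\le\mathbb E_{\nu_L}\big[1_R\,(fg)^{\theta'}\big]\le\nu_L(R)^{1-\theta'/\theta}.$$
The last step uses Hölder's inequality and (1). This proves $(*)$.

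*Step 3: long walks.* Let $\lambda_0=1/(2qk)$. By Lemma 2, there is a set $X$ of rows, with $x(X)\ge1/N(\lambda_0)$, lying within distance $\lambda_0$ of a single row. That row has a colour of weight at least $1/q$. Lemma 3 gives a monochromatic $X\times Y$ with
$$x(X)y(Y)\ge c_0:=\frac1{2qN(\lambda_0)} .$$
Fix a constant $i$ with $\rho^{3^i}\le c_0/2$. By (2), $\nu_{3^i}(X\times Y)\ge c_0/2$.

*Step 4: from $3L$ to $L$.* Suppose that $X\times Y$ has colour $u$ and $\nu_{3L}(X\times Y)\ge3\beta>0$. We find a monochromatic rectangle whose $\nu_L$-measure is at least a positive function of $\beta$. Doing this $i$ times finishes the proof.

Let $A'$ be the set of rows that have an entry other than $u$ in $Y$. Take a $\lambda$-net $\mathcal N\subseteq A'$ for the submatrix $A'\times B$, where $\lambda=F(\beta)/(2k)$. For $e\in\mathcal N$ let $Y_e=\{b:M(e,b)=u\}$, and let $B'=B\setminus\bigcup_eY_e$.

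Let the walk visit $a_0,b_1,a_2,b_3$ at times $0,L,2L,3L$. If $(a_0,b_3)\in X\times Y$, then one of the following holds:

1. $(a_2,b_3)\in(A\setminus A')\times Y$;
2. $(a_2,b_1)\in A'\times B'$;
3. $(a_0,b_1)\in X\times Y_e$ for some $e\in\mathcal N$.

By reversibility, each of the three pairs has law $\nu_L$. One of the three events has probability at least $\beta$.

In the first case we are done, since $(A\setminus A')\times Y$ is monochromatic.

In the second case, define $M'$ on $A'\times B'$ by replacing each row with a nearest row of $\mathcal N$. No $\iota_v$ increases and the colour $u$ disappears, so $M'$ is simpler. By $(*)$ it has a monochromatic rectangle of measure at least $F(\beta)$. Lemma 3 makes this rectangle monochromatic in $M$. The loss is at most $k\lambda=F(\beta)/2$, because the column marginal of $\nu_L$ is $y$.

In the third case, some $X\times Y_e$ has measure at least $\beta/N(\lambda)$. Since $e\in A'$, there is $b\in Y$ with $M(e,b)\ne u$. Row $e$ equals $u$ on $Y_e$, and column $b$ equals $u$ on $X$. So every $u$-diagonal in $X\times Y_e$ can be extended by $e$ and $b$. This submatrix is therefore simpler, and $(*)$ applies. ∎

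### 3.2 The cover

Let $w$ denote probability weights on the rows and on the columns. The *perimeter* of $X\times Y$ is $w(X)+w(Y)$, and its *area* is $w(X)w(Y)$.

**Theorem 1.** *Fix $\delta\in(0,1)$, and let $M$ be a tame matrix with any weights.*

*(a) If $M$ has at most $m$ rows and $m$ columns, it can be covered by monochromatic rectangles of total perimeter $O(m^\delta)$.*

*(b) For every $\beta\in(0,1)$, it can be covered by rectangles of total perimeter $O(\beta^{-\delta})$, each of which is monochromatic or has area at most $\beta$.*

*The hidden constants depend only on $q,k,\delta$.*

*Proof.* (a) We cover greedily. Let $\nu$ be the uniform measure on the set $U$ of uncovered entries, with marginals $\nu_A,\nu_B$. Put $x=(w+\nu_A)/2$, $y=(w+\nu_B)/2$ and $\theta=1/2+\delta/9$.

The matrix $G(a,b)=\nu(a,b)/(x_ay_b)^\theta$, supported on $U$, has $\|G\|_\theta\ge1$. Lemma 4 gives a monochromatic $R$ and $f,g\ge0$ with $\mathbb E_xf\le1$, $\mathbb E_yg\le1$ and $\mathbb E_\nu[1_R(fg)^\theta]\ge c$. On the rows and columns that meet $U$, both $x$ and $y$ are at least $1/(2m^2)$, so $f,g\le2m^2$ there. Hence
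$$\mathbb E_\nu\big[1_R\sqrt{fg}\big]\ge c_1:=c\,(2m^2)^{-2\delta/9}.$$
Since $\mathbb E_\nu[\max(f,g)]\le4$, the Cauchy–Schwarz inequality gives $\mathbb E_\nu[1_R\min(f,g)]\ge c_1^2/4$.

As in the proof of Cheeger's inequality, consider the rectangles $R_\tau=R\cap(\{f>\tau\}\times\{g>\tau\})$. Over $\tau>0$, their $\nu$-measures integrate to at least $c_1^2/4$, and their perimeters integrate to at most $4$. So some $R_\tau$ with $\nu(R_\tau)>0$ has perimeter at most $16c_1^{-2}\nu(R_\tau)$. Add it to the cover and repeat.

The fractions $\nu(R_\tau)$ of all the steps sum to at most $\sum_{j\le m^2}1/j$. The total perimeter is thus $O(m^{8\delta/9}(1+\log m))=O(m^\delta)$.

(b) Replace each row by a nearest row in a $(\beta/k)$-net. By Lemma 2, applied also to the transpose, the new matrix has $(2/\beta)^{O(1)}$ distinct rows and columns. Merge equal ones, adding their weights, and apply (a) with a sufficiently small exponent. By Lemma 3, each resulting rectangle splits into one that is monochromatic in $M$ and one whose columns have weight at most $\beta$. This at most doubles the perimeter. ∎

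## 4 Noisy Sketching

In this section $\chi$ has no $t$-needle, $S\subseteq V$, and $\mu$ is a probability measure with support $S$. For convenience we set $\chi(x,x)=\operatorname{ans}(x,x)=*$, a new symbol.

### 4.1 Templates

A *template* is a partition of $S$ into *cells*, together with a structure on the set of cells that has no $t$-needle. It predicts a colour $T(x,y)$ for elements in different cells. Within a cell we set $T(x,y)=\bot$, another new symbol.

A pair is *wrong* if $T(x,y)\ne\chi(x,y)$. In particular $(x,x)$ is wrong. Put
$$e(a)=\mu\{z:(a,z)\text{ is wrong}\},\qquad\Delta(T)=\mathbb E_\mu\,e(a).$$

A *haystack* is two sequences $x_{-t},\dots,x_t$ and $y_{-t},\dots,y_t$, both uniform with respect to $T$, such that all the $T(x_i,y_j)$ are equal. Repetitions are allowed. Let $h(a,b)$ be the probability of obtaining a haystack when $x_0=a$, $y_0=b$, and the other $4t$ elements are drawn independently from $\mu$. The absence of needles gives the following.

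**Observation 1.** *Let $a\ne b$ be the centres of a haystack. If no other pair of its positions is wrong, then $(a,b)$ is not wrong.*

Call $a\in X$ *$\kappa$-central in $X$* if $2t$ independent samples from $\mu$ conditioned on $X$, with $a$ placed in the middle, form a $T$-uniform sequence with probability at least $\kappa$. The next lemma is proved in the Appendix.

**Lemma 5.** *For each $\zeta>0$ there is $\kappa=\kappa(\zeta)>0$ such that, for all $T$ and $\mu$, the pairs with $h(a,b)<\kappa$ have product measure at most $\zeta$. Moreover, in every nonempty $X\subseteq S$, the elements that are not $\kappa$-central have measure at most $\zeta\mu(X)$.*

For $Z\subseteq S$ let
$$\varphi(a,Z,u)=\sum_{z\in Z}\mu(z)\Pr[\operatorname{ans}(a,z)=u].$$
Suppose that we know an estimate $\hat\varphi$ with error at most $\alpha$. We say that $Z$ *confirms $u$ for $a$* if $\hat\varphi(a,Z,u)\ge\mu(Z)/2+\alpha$. Let $Z_u=\{z\in Z:\chi(a,z)=u\}$. Since
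$$(1-p)\mu(Z)-\mu(Z\setminus Z_u)\le\varphi(a,Z,u)\le\mu(Z_u)+p\mu(Z),$$
we obtain:

- **(C1)** If $Z$ confirms $u$, then $\mu(Z_u)\ge\gamma\mu(Z)/2$.
- **(C2)** If it does not, then $\gamma\mu(Z)/2\le\mu(Z\setminus Z_u)+2\alpha$.

### 4.2 The algorithm

Algorithm `Sketch` has an accuracy parameter $\xi\in(0,1)$. Put $\kappa=\kappa(\xi^2/4)$, and choose $\eta>0$ so small that
$$(\kappa-4t\sqrt\eta)(\gamma/2)^{4t}>4t\sqrt\eta+8t^2\eta\qquad\text{and}\qquad8\sqrt\eta/\gamma\le\xi/2. \tag{3}$$
Let $\sigma=\gamma^2\eta/60$. The following quantities are then chosen sufficiently large, in this order: a constant $m_0$, a sample size $m=O(\log n)$, and a constant $C$.

We assume that $\max_x\mu(x)\le1/(C\log n)$ and that the answers inside $S$ are fresh. The algorithm receives $m$ independent samples from $\mu$, which are also independent of the answers.

1. Split $S$ into $O(1/\sigma)$ *parts* of measure at most $\sigma$. If a bipartition of $S$ is given, the parts refine it.
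2. Perform $\lceil12\log n\rceil$ *trials*. Each trial uses the next $m_0$ samples as *seeds*. It splits every part into cells according to the vector of answers with the seeds. Let the constant $K$ bound the number of cells, and put $\alpha=\sigma/K$.
3. For each trial, element $a$, cell $Z$ and colour $u$, let $\hat\varphi(a,Z,u)$ be the fraction of the remaining samples $z$ with $z\in Z$ and $\operatorname{ans}(a,z)=u$.
4. Among all trials, and all templates on their cells, choose $T$ to maximize $\sum_a\mu(a)\sum_Z\hat\varphi(a,Z,T(a,Z))$, where $\hat\varphi(a,Z,\bot)=0$.
5. Let $S^\circ$ consist of the unsampled elements $a$ such that (i) the cells $Z$ that do not confirm $T(a,Z)$ for $a$ have total measure at most $\sqrt\eta$, and (ii) $\mu\{b:h(a,b)<\kappa\}\le\xi/2$.

Each trial has constantly many templates, and $h$ can be computed from the template and the cell measures. The running time is therefore $O(|S|\log^2n)$.

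### 4.3 Analysis

**Lemma 6.** *With probability at least $1-n^{-11}$, the estimates have error at most $\alpha$ in every trial, for every $a$ that is not one of its seeds.*

*Proof.* Condition on the seeds of one trial and on all the answers involving them. This fixes the cells. The other answers are fresh, and the seeds have measure at most $\alpha/4$.

By Hoeffding's inequality, $\mu\{z\in Z:\operatorname{ans}(a,z)=u\}$ is within $\alpha/2$ of $\varphi(a,Z,u)$, except with probability $2\exp(-\alpha^2C\log n/8)$. Given all the answers, a second application shows that the sample estimates this measure within $\alpha/2$, except with probability $n^{-20}$. A union bound completes the proof. ∎

**Lemma 7.** *With probability at least $1-n^{-12}$, some trial admits a template with $\Delta\le49\sigma/\gamma$.*

*Proof.* For every symbol $v\ne\chi(x,z)$ we have
$$\gamma\le\Pr[\operatorname{ans}(x,z)=\chi(x,z)]-\Pr[\operatorname{ans}(x,z)=v]\le1. \tag{4}$$
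Let $d(x,r)=\mu\{z:\chi(x,z)\ne\chi(r,z)\}$. For each part $P$, the matrix on $P\times(S\setminus P)$ is tame. By Lemma 2 there is a set $\mathcal N\subseteq S$, of size bounded independently of $m_0$, such that each $x$ is within distance $2\sigma$ of a member. Let $r(x)\in\mathcal N$ be the first member whose true colours with the seeds agree most often with the answers of $x$. It depends only on the cell of $x$.

Condition on the earlier trials, and draw $x$ from $\mu$. For large $C$, with probability at least $1-\sigma$, the element $x$ and the new seeds are distinct and avoid all earlier seeds. On this event their answers are fresh.

Thus, up to total variation distance $\sigma$, the agreements with $r$ are, given $x$, $m_0$ independent indicators of mean
$$g_x(r)=\sum_z\mu(z)\Pr[\operatorname{ans}(x,z)=\chi(r,z)].$$
For large $m_0$, all $|\mathcal N|$ empirical means are within $\sigma$ of their expectations with probability at least $1-\sigma$. In that case (4) gives $g_x(r(x))\ge g_x(x)-4\sigma$, and then $d(x,r(x))\le4\sigma/\gamma$.

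So the expectation of $d(x,r(x))$ is at most $6\sigma/\gamma$. By Markov's inequality, each trial has $\mathbb E_\mu\, d(x,r(x))\le12\sigma/\gamma$ with conditional probability at least $1/2$. Hence some trial has this property, except with probability $n^{-12}$.

In such a trial, draw $x,y$ independently from $\mu$, and redraw $x',y'$ independently within their cells. The triangle inequality gives $\mathbb E\,d(x,x')\le24\sigma/\gamma$. Changing one coordinate at a time, we get $\Pr[\chi(x,y)\ne\chi(x',y')]\le48\sigma/\gamma$.

Now choose a $\mu$-random representative in each cell, and use their true colours as the template. It has no $t$-needle. Pairs within a cell have measure at most $\sigma$, so its expected error is at most $49\sigma/\gamma$. ∎

**Theorem 2.** *Algorithm `Sketch` runs in time $O(|S|\log^2n)$, and every pair it queries contains a sampled element. With probability at least $1-n^{-10}$, it returns a template $T$ with at most $K$ cells and a set $S^\circ$ such that*
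$$\Delta(T)\le\xi,\qquad\mu(S^\circ)\ge1-\xi,\qquad e(a)\le\xi\ \text{ for every }a\in S^\circ.$$

*Proof.* Assume the events of Lemmas 6 and 7. The score in Step 4 is within $2\sigma$ of $\sum_{a,z}\mu(a)\mu(z)\Pr[\operatorname{ans}(a,z)=T(a,z)]$. Comparing the chosen template with that of Lemma 7 and using (4), we get $\gamma\Delta(T)\le49\sigma/\gamma+4\sigma$. So $\Delta(T)\le\eta\le\xi$.

By (C2), the unconfirmed cells of an unsampled $a$ have measure at most $2(e(a)+2\sigma)/\gamma$. This quantity has mean at most $6\eta/\gamma$, so condition (i) rejects measure at most $6\sqrt\eta/\gamma$. By Lemma 5 and Markov's inequality, condition (ii) rejects at most $\xi/2$. The samples have measure at most $\sigma$. Hence $\mu(S^\circ)\ge1-\xi$.

Finally, fix $a\in S^\circ$. All $b$ outside a set of measure $\xi/2+\sqrt\eta+\mu(a)\le\xi$ satisfy $h(a,b)\ge\kappa$, $e(b)\le\sqrt\eta$ and $b\ne a$. We show that $(a,b)$ is not wrong for such $b$.

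Draw $4t$ elements from $\mu$. With probability at least $\kappa-4t\sqrt\eta$, they complete a haystack centred at $(a,b)$ and all lie in cells confirmed for $a$. This event depends only on their cells. Given the cells, (C1) shows that with probability at least $(\gamma/2)^{4t}$ none of them forms a wrong pair with $a$.

On the other hand, the probability that one of them forms a wrong pair with $b$, or with another drawn element, is at most $4t\sqrt\eta+8t^2\eta$. By (3), some outcome satisfies the hypothesis of Observation 1. ∎

## 5 Almost-Linear Reconstruction

### 5.1 The algorithm

Assume $\varepsilon<1$ and put $\delta=\varepsilon/3$. By Theorem 1(b), used with exponent $\delta/2$, we can fix $\beta\in(0,1/2)$ for which the total perimeter in that theorem is at most $\beta^{-\delta}/2$. In this section $\kappa=\kappa(\beta/2)$. We run `Sketch` with an accuracy $\xi\le\beta/4$ such that
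$$16t^2\xi<\kappa^2(\beta/2)^{4t}. \tag{5}$$
Let $D=\lfloor2\log n/\log(1/\beta)\rfloor$.

The algorithm makes three *runs*. Every element independently chooses one run and one *label* in $\{0,\dots,D\}$, both uniformly at random. It carries the label in the chosen run and is *free* in the other two. Each pair is assigned to the first run in which both its elements are free.

Samples will be taken from labelled elements only, as follows.

**Observation 2.** *Suppose that the elements of $A$ are marked independently with a common probability. Given that at least $m$ are marked, we can generate $m$ independent uniform samples from $A$ that are all marked.*

Indeed, draw $m$ independent uniform numbers from $\{1,\dots,|A|\}$, and map the distinct values to marked elements by a random injection. By symmetry of the marks, the result has the required law.

A run processes *blocks* $(A,B)$ of disjoint sets. It starts from $\lceil\log n\rceil$ blocks of depth $0$, the $j$-th of which splits $V$ by the $j$-th bit of the element's index. Blocks with an empty side are dropped. A block with $\min(|A|,|B|)<C_1\log^2n$, for a large constant $C_1$, is a *leaf*. The pairs in $A\times B$ that are assigned to this run are then listed as open.

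Any other block, of depth $d$, is processed as follows. Let $w$ be uniform on each side, and let $\mu=w/2$ on $S=A\cup B$.

1. Draw $m$ samples from $\mu$ among the elements of label $d$, using Observation 2 on each side. Run `Sketch` with the bipartition $(A,B)$.
2. The template defines a tame matrix between the cells of $A$ and the cells of $B$, by Lemma 1. Find its cover from Theorem 1(b) by exhaustive search.
3. Each rectangle of area at most $\beta$ becomes a child block.
4. Each other rectangle $X\times Y$ has a single template colour $u$. Let $X^\circ$ be the set of elements of $X\cap S^\circ$ that are $\kappa$-central in $X$, and define $Y^\circ$ likewise. *Declare* that $X^\circ\times Y^\circ$ has colour $u$. Create the children $(X\setminus X^\circ,Y)$ and $(X,Y\setminus Y^\circ)$.
5. Delete all the elements of label $d$ from the children.

If there are too few labelled elements to sample, or the time bound proved below is exceeded, the algorithm stops and fails.

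### 5.2 Analysis

Call a non-leaf block *good* if sampling succeeds and the conclusions of Theorem 2 hold.

**Lemma 8.** *Conditionally on the computations of its ancestors, a non-leaf block is good with probability $1-O(n^{-10})$.*

*Proof.* Every pair queried by an ancestor contains an element that was deleted in Step 5. So the answers inside $A\cup B$ are fresh. Other branches may read these answers, but we do not condition on those branches.

The ancestors have only revealed that the elements of $A\cup B$ have no label smaller than $d$. These elements therefore have label $d$ independently, with a common probability of at least $1/(3(D+1))$. For large $C_1$, a Chernoff bound gives $m$ such elements on each side, except with probability $n^{-10}$. Now apply Observation 2 and Theorem 2. ∎

**Lemma 9.** *In a good block all declarations are true. Each child $(A',B')$ has $|A'||B'|\le\beta|A||B|$, and the sizes $|A'|+|B'|$ of the children sum to at most $\beta^{-\delta}(|A|+|B|)$.*

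*Proof.* A rectangle in Step 4 has $\mu(X),\mu(Y)>\beta/2$. So every $(a,b)\in X^\circ\times Y^\circ$ has $h(a,b)\ge\kappa^2(\beta/2)^{4t}$. When the $4t$ elements are drawn, some pair other than $(a,b)$ is wrong with probability at most $8t\xi+8t^2\xi\le16t^2\xi$. By (5) and Observation 1, $\chi(a,b)=u$.

By Lemma 5, $w(X\setminus X^\circ)\le\beta/2+2\xi\le\beta$, and the same holds for $Y$. Thus every child has area at most $\beta$. The total perimeter of the children is at most twice that of the cover, hence at most $\beta^{-\delta}$. Finally, the size of a child is at most its perimeter times $|A|+|B|$. ∎

**Theorem 3.** *Fix $t$, $p<1/2$ and $\varepsilon>0$. For structures without a $t$-needle there is a reliable algorithm that runs in time $O(n^{1+\varepsilon})$ and leaves $O(n^{1+\varepsilon})$ pairs open.*

*Proof.* Consider the blocks all of whose ancestors are good. By Lemma 9 they have depth at most $D$, and their total size in one run is at most
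$$(D+1)\,\beta^{-\delta D}\,n\lceil\log n\rceil=O(n^{1+2\delta}\log^2n).$$
This also bounds their number. By Lemma 8 and a union bound, all non-leaf blocks are good with probability at least $1-n^{-7}$. In that case all declarations are true.

A block takes time $O(\log^2n)$ times its size, and the same bound holds for the number of pairs in a leaf. Both totals are $O(n^{1+2\delta}\log^4n)=O(n^{1+\varepsilon})$.

To look up a pair, go to its run and start from a root block that separates it. If the pair is not declared in the current block, move to a child that contains it. Such a child exists, because free elements are never deleted. We end at a declaration or at a leaf, after $O(\log n)$ steps of $O(\log n)$ time each. ∎

**Remark 1.** Suppose that the law of an answer is a known function of the true colour. Run the algorithm and query all the open pairs. For each pair that was never queried, draw an answer from the law of its reported colour. The unqueried answers are fresh, so the completed table is within total variation distance $1/n$ of the real one. Any guarantee attainable from all $\binom n2$ answers is therefore attainable from $O(n^{1+\varepsilon})$ queries, with an additional failure probability of $1/n$.

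## 6 Logarithmically Many Open Pairs per Element

We now assume that $\chi$ has no $t$-pin. The next lemma plays the role of noisy binary search.

**Lemma 10.** *Let $b\notin U$, and let the answers inside $U\cup\{b\}$ be fresh. In time $O(|U|\log^2n)$, and with probability at least $1-n^{-9}$, we can correctly determine $\chi(b,a)$ for all $a\in U$ outside an explicit set of size $O(\log n)$.*

*Proof.* We first describe a round that decides half of $U$, using $O(\log n)$ uniform samples. Let $\mu$ be uniform on $U$. Put $\zeta=1/(20q)$ and $\kappa=\kappa(\zeta)$, and choose $\xi$ with
$$4t^2\xi<\kappa(\zeta\gamma/2)^{2t}\qquad\text{and}\qquad6\xi/\gamma\le\zeta.$$
Run `Sketch` to obtain $T$ and $U^\circ$. With further samples, estimate all the $\varphi(b,Z,u)$ within $\alpha=\xi/K$, as in Lemma 6. Let $Y_u$ be the union of the cells that confirm $u$ for $b$. If $\mu(Y_u)\ge\zeta$, declare $\chi(b,a)=u$ for each $a\in Y_u\cap U^\circ$ that is $\kappa$-central in $Y_u$.

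*A criterion.* For $a\in U^\circ$, draw $2t$ elements from $\mu$. Let $E(a,u)$ be the event that they form a $T$-uniform sequence with $a$ in the middle, and that $\chi(b,z)=u$ for each drawn $z$. The sequence contains a wrong pair with probability at most $4t^2\xi$. Since there is no $t$-pin,
$$\Pr[E(a,u)]>4t^2\xi\quad\Longrightarrow\quad\chi(b,a)=u. \tag{6}$$

*Correctness.* Being $T$-uniform depends only on the cells. For a declared element, centrality and (C1) therefore give $\Pr[E(a,u)]\ge\kappa\zeta^{2t}(\gamma/2)^{2t}$. So (6) applies.

*Progress.* Let $X_u=\{a\in U:\chi(b,a)=u\}$. Call a cell *pure* if it contains a $\kappa$-central element of some $X_u$ with $\mu(X_u)\ge\zeta$. By Lemma 5, the other cells have measure at most $(q+1)\zeta$.

Each $a\in U^\circ$ in a pure cell has $\Pr[E(a,u)]\ge\kappa\zeta^{2t}$, so it lies in $X_u$ by (6). By (C2), the pure cells that fail to confirm their colour have measure at most $6\xi/\gamma\le\zeta$.

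All the remaining elements lie in some $Y_u$. We lose at most $q\zeta$ to small sets $Y_u$, at most $q\zeta$ to non-central elements, and at most $\xi$ outside $U^\circ$. The undecided measure is thus at most $(3q+3)\zeta<1/2$.

*Iteration.* As in Section 5, we make three runs, using new random choices. Each element chooses one run, and carries label $j\ge1$ in it with probability $2^{-j}$. Let $C_2$ be a large constant. When $2^jC_2\log n\le|U|<2^{j+1}C_2\log n$, perform a round with samples of label $j$. Then delete from $U$ the decided elements and those of label $j$. Stop when $|U|<2C_2\log n$.

Since $|U|$ halves in each round, no label is used twice. The expected number of elements with the required label is at least $(C_2/3)\log n$. As in Lemma 8, the answers of each round are fresh, and the round fails with probability $O(n^{-10})$. The running times form a geometric series. Every element is free in some run, so at most $6C_2\log n$ elements remain undecided in all three. ∎

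**Theorem 4.** *Fix $t$, $p<1/2$ and $\varepsilon>0$. For structures without a $t$-pin there is a reliable $O(n^{1+\varepsilon})$-time algorithm that leaves $O(\log n)$ open pairs at each element.*

*Proof.* Run the algorithm of Theorem 3. For each run $i$ and element $b$, let $U_i(b)$ be the set of elements that form an open pair with $b$ in that run.

Run $i$ never queries a pair of its free elements. So, conditionally on the labels and on run $i$, the answers inside $U_i(b)\cup\{b\}$ are fresh. Apply Lemma 10 to each of these at most $3n$ sets, and take a union bound. A pair stays open only if the calls for both its elements leave it undecided. The additional time is $O(\log^2n)$ per formerly open pair, hence $O(n^{1+2\delta}\log^6n)$. ∎

**Remark 2.** For linear orders, Theorem 4 yields a sequence of maximum dislocation $O(\log n)$ within the same time bound. Let each element have at most $\ell=\Theta(\log n)$ open pairs, and suppose that a sequence has maximum dislocation at most $d$, where $d\ge8\ell$. Elements more than $2d$ positions away from $x$ are on the correct side of $x$. Looking up $O(\log n)$ random elements among the others estimates the rank of $x$ within $d/8+\ell\le d/4$, with high probability. Sorting by these estimates gives dislocation at most $d/2$. Start from $d=n$ and repeat.

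## 7 Lower Bounds

**Theorem 5.** *Let $\mathcal C$ be hereditary. If $\mathcal C$ has $t$-needles for all $t$, then exact reconstruction with success probability $2/3$ needs $\Omega(n^2)$ error-free queries.*

*Suppose now that each wrong colour is answered with probability $p/(q-1)>0$. On some input, every reliable algorithm then leaves, in expectation, $\Omega(n^2)$ open pairs if $\mathcal C$ has $t$-needles for all $t$, and $\Omega(n)$ open pairs at one element if $\mathcal C$ has $t$-pins for all $t$.*

*Proof.* Take an $n$-needle in $\mathcal C$. Subsequences that avoid its centres give a structure $H\in\mathcal C$ with two uniform sides, of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, whose cross pairs all have colour $u$. Subsequences with the centres at prescribed positions give, for each cross pair $e$, a structure $H_e\in\mathcal C$ that differs from $H$ only at $e$.

Without errors, an algorithm behaves identically on $H$ and $H_e$ until it queries $e$. On input $H$ it must therefore query each $e$ with probability at least $1/3$.

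With errors, each table of answers is at least $p/(q-1)$ times as likely under $H_e$ as under $H$. A reliable algorithm reports $u$ for $e$ with probability at most $1/n$ under $H_e$, and so with probability $O(1/n)$ under $H$. Under $H$ it reports another colour with probability at most $1/n$. Hence $e$ is open with probability $1-O(1/n)$.

For pins, use the same argument with sides of sizes $n-1$ and $1$. ∎

## Appendix: Omitted Proofs

**Proof of Lemma 2.** Fix a row pattern on $m$ columns, and a minimal set $J$ of columns that distinguishes it from all the other patterns. For each $j\in J$, some row differs from it at $j$ and agrees with it on $J\setminus\{j\}$. The columns of $J$ on which the pattern has colour $u$ thus support a $u$-diagonal. So $|J|\le s$, and the pattern is specified by at most $s$ pairs of a column and a colour. This gives the first bound.

Now take a maximal set of rows at pairwise distance greater than $\lambda$. It is a $\lambda$-net. If it has $N\ge2$ rows, then $m=\lceil2\ln N/\lambda\rceil$ random columns separate all of them with positive probability. Using $\ln N\le2sN^{1/(2s)}$, we get
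$$N^{1/s}\le1+qm\le6qsN^{1/(2s)}/\lambda,$$
which is the second bound. ∎

**Proof of Lemma 5.** By Ramsey's theorem and its bipartite version, there is $N=N(q,t)$ such that any two sequences of length $N$ have subsequences that form a haystack. Put $\kappa=\zeta^{N^2}4^{-N}/2$, and suppose that $E=\{(a,b):h(a,b)<\kappa\}$ has measure greater than $\zeta$.

Draw $x_1,\dots,x_N,y_1,\dots,y_N$ independently from $\mu$. Two applications of Jensen's inequality show that all the $(x_i,y_j)$ lie in $E$ with probability at least $\zeta^{N^2}$. In that event, one of at most $4^N$ choices of subsequences is a haystack centred in $E$. Each choice has probability at most $\kappa$ of being one. Hence $\zeta^{N^2}\le4^N\kappa$, a contradiction.

For the second claim, apply the first to $\mu$ conditioned on $X$. Under this measure, an element $a$ that is not $\kappa$-central has $h(a,b)<\kappa$ for every $b$. ∎

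**Examples of Type I.** Suppose that the colour records the comparisons in a fixed number of linear orders, possibly with ties. A uniform sequence is monotone in each order. If $b$ relates in the same way to $a_{-1}$ and $a_1$, it therefore relates in that way to $a_0$.

In a partial order of width at most $w$, a uniform sequence of more than $w$ elements is a chain, say $a_{-1}<a_0<a_1$. If $b$ is above both ends, or below both, it relates in the same way to $a_0$. If $b$ is incomparable with both, transitivity excludes $a_0<b$ and $b<a_0$.

In a partition into at most $w$ clusters, a uniform sequence of more than $w$ elements lies in one cluster.

**No fixed power of $\log n$ suffices.** Let the elements be points and axis-parallel boxes in $\mathbb R^d$, with no two points lying in two common boxes. A colour records the kinds of the two elements, all their coordinate comparisons, and one extra bit. This bit is arbitrary for a point inside a box, and zero otherwise.

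The class is hereditary. In a needle, monotonicity forces all cross pairs to have the same coordinate comparisons. So the central pair can differ from the others only in the extra bit. But then all cross pairs are incidences, which is excluded. Hence Theorem 3 applies.

Chazelle [7] constructed such configurations with $\Omega(n(\log n/\log\log n)^{d-1})$ incidences, as observed by Chan and Har-Peled [6]; see also [5]. Exact reconstruction must query each extra bit with constant probability.

## References

[1] R. Ahlswede, P. Gács. Spreading of sets in product spaces and hypercontraction of the Markov operator. *Ann. Probab.*, 1976.

[2] N. Alon, E. Fischer, I. Newman. Efficient testing of bipartite graphs for forbidden induced subgraphs. *SIAM J. Comput.*, 2007.

[3] A. Atminas. Classes of graphs without star forests and related graphs. arXiv:1711.01483.

[4] M. Braverman, E. Mossel. Noisy sorting without resampling. *SODA*, 2008.

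[5] A. Basit, A. Chernikov, S. Starchenko, T. Tao, C.-M. Tran. Zarankiewicz's problem for semilinear hypergraphs. *Forum Math. Sigma*, 2021.

[6] T. M. Chan, S. Har-Peled. On the number of incidences when avoiding an induced biclique in geometric settings. *SODA*, 2023.

[7] B. Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. *J. ACM*, 1990.

[8] A. Chernikov, S. Starchenko. Regularity lemma for distal structures. *J. Eur. Math. Soc.*, 2018.

[9] C. Daskalakis, R. M. Karp, E. Mossel, S. Riesenfeld, E. Verbin. Sorting and selection in posets. *SIAM J. Comput.*, 2011.

[10] U. Feige, P. Raghavan, D. Peleg, E. Upfal. Computing with noisy information. *SIAM J. Comput.*, 1994.

[11] B. Geissmann, S. Leucci, C.-H. Liu, P. Penna. Optimal sorting with persistent comparison errors. arXiv:1804.07575.

[12] B. Geissmann, S. Leucci, C.-H. Liu, P. Penna. An optimal sorting algorithm for persistent random comparison faults. arXiv:2508.19785.

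[13] S. Hanneke, L. Yang. Minimax analysis of active learning. *JMLR*, 2015.

[14] M. Hopkins, D. Kane, S. Lovett, G. Mahajan. Noise-tolerant, reliable active classification with comparison queries. *COLT*, 2020.

[15] D. Kane, S. Lovett, S. Moran, J. Zhang. Active classification with comparison queries. *FOCS*, 2017.

[16] N. S. Mande, S. Sanyal, V. Zamaraev. Complexity of learning matchings and half graphs via edge queries. arXiv:2507.03151.

[17] A. Mazumdar, B. Saha. Clustering with noisy queries. *NeurIPS*, 2017.

[18] P. Simon. Distal and non-distal NIP theories. *Ann. Pure Appl. Logic*, 2013.
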